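# COLOR GAP AND ABSENCE OF COLOR SUPERFLUIDITY IN THE TRIONIC STATE OF ATTRACTIVE LATTICE FERMIONS AT ARBITRARY FILLING AND TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study attractive three-component (color) fermions in optical lattices using a convergent world-line expansion. When the attraction exceeds an explicit multiple of the bandwidth ($U>16.94t$ on the cubic lattice), we prove that colored excitations are gapped and colored correlations decay exponentially. No color superfluid (CSF) then occurs in any pairing channel. The same threshold holds for every filling, temperature, and confinement potential. For $N$ colors it decreases as $1/N$. On hypercubic lattices at strong attraction, the three-color gap approaches $U$ minus half the bandwidth, uniformly in the filling.

## 1. Introduction

Ultracold gases give access to fermions with more than two internal states. Three hyperfine states of $^6$Li have been cooled together to degeneracy [1]. For three attracting colors on a lattice, theory predicts a CSF at weak attraction [2]. At strong attraction it predicts a trionic state, in which the atoms are bound into color singlets [3].

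Inaba and Suga [4] examined these states on the infinite-dimensional Bethe lattice with a self-energy functional approximation. They found that the crossover to the trionic state hardly moves with filling. They located it where the energy $2U$ needed to break a trion matches the bandwidth. Their calculation omitted spatial fluctuations, and away from half filling it left out the CSF by assumption. Exact diagonalization [5], dynamical mean-field theory [6], and quantum Monte Carlo simulations [7] also support a trionic regime.

Rigorous results are more limited. On connected bipartite lattices at the particle-hole symmetric point, Yoshida and Katsura [8] proved that the ground states are singlets. Arguments of Mermin-Wagner type exclude pair condensation only at $T>0$ in one and two dimensions [9]. The closest result is that of Grover [10] for two components. He proved a volume-independent Mott gap when the repulsion exceeds $2(1+\sqrt2)$ times the norm of the hopping matrix, and a corresponding spin gap for attraction. That theorem does not cover three colors, for which singly and doubly occupied sites have the same energy at the symmetric point.

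In this paper, we prove that the trionic state, characterized by a color gap and the absence of pair condensation, exists at all fillings. We follow the world lines of the density difference of two colors, in the spirit of earlier loop expansions [11–13]. This step produces the constant $1+\sqrt2$ already found in Ref. 10. The main new ingredient is a free-energy inequality showing that such a line pays the binding energy to *all* other colors, although these remain mobile. We need neither positive weights nor a gap in the singlet sector.

## 2. Model and Method

We consider $N\ge3$ colors on any lattice of $L$ sites:

$$
H=-\sum_{i,j,\alpha}t_{ij}c^\dagger_{i\alpha}c_{j\alpha}-\sum_i\Big(\frac U2\rho_i^2+\mu_i\rho_i\Big),\qquad \rho_i=\sum_{\alpha=1}^N\Big(n_{i\alpha}-\frac12\Big). \tag{1}
$$

Here $U>0$, the matrix $(t_{ij})$ is Hermitian with $t_{ii}=0$, and the real numbers $\mu_i$ are arbitrary. For $N=3$ this is the model of Ref. 4, with the chemical potential measured from its particle-hole symmetric value. Averages are grand canonical at temperature $T=1/\beta$, and $T=0$ means the limit $T\to0$.

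Let $\hat t$ be the matrix with entries $|t_{ij}|$, and put

$$
D=\|\hat t\|,\qquad s=\max_i\Big(\sum_j|t_{ij}|^2\Big)^{1/2}\le D .
$$

On the periodic hypercubic lattice, $D=2dt$ is half the bandwidth and $s=\sqrt{2d}\,t$.

We track $q_i=n_{i1}-n_{i3}\in\{0,\pm1\}$ and $Q=\sum_iq_i$. The other $N-2$ colors are called spectators. Every non-singlet SU($N$) multiplet contains a state with $Q\ne0$. The color gap $\Delta_c$ is therefore the lowest energy with $Q\neq0$, measured from the ground state. To probe the system we use

$$
\mathcal H=H-hQ-\sum_i\big(\lambda_ic^\dagger_{i1}c^\dagger_{i2}+{\rm h.c.}\big),\qquad Z={\rm Tr}\,e^{-\beta\mathcal H}.
$$

The fields $h$ and $\lambda_i$ vanish unless stated otherwise.

We first estimate the cost of holding sites at $q_i\ne0$. For a set $S$ and signs $\eta=(\eta_i)_{i\in S}$, let $P_\eta$ project onto $q_i=\eta_i$ for all $i\in S$. Let $Z_\eta$ be the partition function of $\mathcal H_\eta=P_\eta\mathcal HP_\eta$ on the range of $P_\eta$. At the sites of $S$, the projection removes the pair field and the hopping of colors 1 and 3. The spectators still hop everywhere.

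**Lemma 1.** *Define*

$$
E=\begin{cases}T\ln(3+e^{U/T})-s, & N=3,\\[2pt] \max\{\tfrac12(N-1)U-5s-4T\ln2,\ 2T\ln2\}, & N\ge4.\end{cases} \tag{2}
$$

*Then, for all $S$, $\eta$, $\mu_i$, $h$, and $\lambda_i$,*

$$
Z_\eta\le Z\exp\Big[-\beta\sum_{i\in S}(E-h\eta_i)\Big]. \tag{3}
$$

*Proof.* We release the sites one at a time. Let $\eta'$ be the restriction of $\eta$ to $S\setminus\{i\}$. It suffices to show $Z_\eta\le e^{-\beta(E-h\eta_i)}Z_{\eta'}$.

Let $H'$ be the part of $\mathcal H_\eta$ that does not involve $i$, and let $Z'=e^{-\beta F'}$ be its partition function on the other sites. Let $K$ be the spectator hopping to and from $i$. For each color, $K$ couples site $i$ to one normalized orbital with amplitude at most $s$. Hence $\|K\|\le(N-2)s$. We use Peierls' inequality: deleting the matrix elements between mutually orthogonal subspaces cannot increase a partition function.

For $N=3$, the bound on $K$ gives

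$$
Z_\eta\le 2Z'e^{\beta(s+h\eta_i+U/8)}\cosh\frac{\beta\mu_i}2 .
$$

Peierls' inequality for the eight occupation states of site $i$ gives

$$
Z_{\eta'}\ge2Z'\Big[e^{9\beta U/8}\cosh\frac{3\beta\mu_i}2+3e^{\beta U/8}\cosh\frac{\beta\mu_i}2\Big].
$$

The ratio proves the claim.

For $N\ge4$, discarding $K$ would cost an energy of order $Ns$. We avoid this loss as follows. Put

$$
M=\frac{N-2}2,\qquad \xi=\frac{\mu_i}U+\sum_{\alpha\ne1,3}\Big(n_{i\alpha}-\frac12\Big),\qquad \xi_0=\|\xi\|=M+\frac{|\mu_i|}U .
$$

We drop the constant $\mu_i^2/2U$ from both $\mathcal H_\eta$ and $\mathcal H_{\eta'}$. Then $\mathcal H_\eta=H^\circ-h\eta_i$, where $H^\circ=H'+K-U\xi^2/2$. Write $Z^\circ$, $F^\circ$, and $\langle\cdot\rangle_\circ$ for the partition function, free energy, and thermal average of $H^\circ$. Peierls' inequality and the Gibbs variational principle give, respectively,

$$
F'-\frac U2\xi_0^2\ \ge\ F^\circ\ \ge\ F'-2MT\ln2-2Ms-\frac U2\langle\xi^2\rangle_\circ .
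$$

Since $\xi_0\ge M$, it follows that

$$
U\langle\xi^2\rangle_\circ/\xi_0\ge UM-4s-4T\ln2 . \tag{4}
$$

Next we let colors 1 and 3 follow the spectators smoothly, as in the IMS localization formula [14]. Let $a_+$ create the atom of color 1 or 3 that is missing at $i$, and let $a_-$ annihilate the one that is present. With $\theta=\pi\xi/2\xi_0$, the operator

$$
J=\sin\Big(\frac\pi4+\frac\theta2\Big)a_++\cos\Big(\frac\pi4+\frac\theta2\Big)a_-
$$

is an isometry from the range of $P_\eta$ into that of $P_{\eta'}$. Its image has $q_i=0$, so the terms that change $q_i$ do not contribute to $J^\dagger\mathcal H_{\eta'}J$. The two branches have on-site energies $-U(\xi\pm1)^2/2$, and their weights differ by $\sin\theta$. Finally, $K$ changes $\theta/2$ by $\pm\pi/4\xi_0$. Therefore

$$
J^\dagger\mathcal H_{\eta'}J=H^\circ-\frac U2-U\xi\sin\theta-\Big(1-\cos\frac\pi{4\xi_0}\Big)K .
$$

The last term has norm at most $\pi^2s/16M\le s$, and $\xi\sin\theta\ge\xi^2/\xi_0$. As a trial state for $\mathcal H_{\eta'}$ we take the image under $J$ of the Gibbs state of $H^\circ$. An isometry preserves entropy, so Eq. (4) yields

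$$
-T\ln Z_{\eta'}\le F^\circ-\tfrac12(N-1)U+5s+4T\ln2 .
$$

This gives the first entry of the maximum in Eq. (2).

For the second entry, apply Peierls' inequality to the four values of $(n_{i1},n_{i3})$. The two blocks with $q_i\neq0$ contribute $Z^\circ e^{\pm\beta h}$. By the variational principle, the other two contribute at least $Z^\circ e^{\pm\beta U\langle\xi\rangle_\circ}$. Thus $Z_{\eta'}\ge4Z^\circ$. ∎

We now introduce the world lines. Let $O$ be an operator with $[q_i,O]=k_iO$ for every $i$. We expand ${\rm Tr}(Oe^{-\beta\mathcal H})$ in a Dyson series in the pair field and the hopping of colors 1 and 3. The series converges absolutely on a finite lattice. The unexpanded part commutes with every $q_i$, so we may insert projections onto their values. Each term is then a history $q_i(\tau)$ on a time circle of length $\beta$, with $O$ at time 0.

A *segment* is a maximal time interval on which a given $q_i$ is constant and nonzero. We direct it forward in time if $q_i=1$ and backward if $q_i=-1$. Each unit increase of $q_i$ then starts one directed segment, and each unit decrease ends one. A hop lowers $q$ at one site and raises it at another, so it joins the end of one segment to the start of another. The segments thus form directed lines without branching. A line is either closed, or starts and ends at $O$ or at pair-field events.

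Fix a family $\Gamma$ of lines. Let $W(\Gamma)$ be the total weight of the histories containing it, as a density in the times of its events. Between these events, the only restriction on a history is that $q_i=\eta_i$ at the sites occupied by $\Gamma$. The Dyson series with this restriction sums to $e^{-a\mathcal H_\eta}P_\eta$, where $a$ is the elapsed time. Hence

$$
W(\Gamma)=(-1)^p\,{\rm Tr}\big[O\,e^{-a_p\mathcal H_{\eta^p}}P_{\eta^p}V_p\cdots V_1\,e^{-a_0\mathcal H_{\eta^0}}P_{\eta^0}\big],\qquad\sum_{k=0}^pa_k=\beta, \tag{5}
$$

where $V_1,\dots,V_p$ are the bond or field terms at the events of $\Gamma$.

Between its adjacent projections, each event has one of three norms:

- A hop that keeps the time direction has norm $|t_{ij}|$. The receiving site holds neither or both of colors 1 and 3, and these two states have orthogonal images.
- A hop that reverses the time direction has norm $\sqrt2|t_{ij}|$. It connects the two-site state $|1,3\rangle$ to the orthogonal states $|13,0\rangle$ and $|0,13\rangle$.
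- A pair-field event has norm $|\lambda_i|$.

We apply Hölder's inequality for Schatten norms to Eq. (5), with $\|e^{-a\mathcal H_\eta}P_\eta\|_{\beta/a}=Z_\eta^{a/\beta}$. Lemma 1 then gives

$$
\frac{|W(\Gamma)|}Z\le\|O\|\prod_{\gamma\in\Gamma}w(\gamma)e^{hu(\gamma)},\qquad w(\gamma)=e^{-E\ell(\gamma)}\prod_{\text{events of }\gamma}(\text{norm}). \tag{6}
$$

Here $\ell(\gamma)$ is the total length of the segments of $\gamma$, and $u(\gamma)$ is the forward length minus the backward length. All other lines, the spectators, and the fermion signs have been absorbed into $Z$.

From now on we assume

$$
E>(1+\sqrt2)D, \tag{7}
$$

and we put $\Delta=\sqrt{(E-D)^2-2D^2}$.

**Lemma 2.** *For $|\omega|<\Delta$, the sum and integral over lines from $(j,0)$ to $(i,0)$ obeys*

$$
\sum_\gamma w(\gamma)e^{\omega u(\gamma)}\le C_\omega\big[(1-r_\omega\hat t\,)^{-1}\big]_{ij}, \tag{8}
$$

*where*

$$
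r_\omega=\frac{E+\sqrt{2E^2-\omega^2}}{E^2-\omega^2},\qquad C_\omega=\frac{2E}{\sqrt{E^2-\omega^2}},\qquad r_\omega D<1 .
$$

*Proof.* A line with $m$ hops is specified by its sites, its $m+1$ time directions, and its first $m$ segment lengths. These lengths parametrize the hopping times with unit Jacobian. The last length lies in $(0,\beta]$ and is fixed by the endpoint. We bound its exponential factor by one, integrate the other lengths over $(0,\infty)$, and drop the condition that segments do not overlap. The result is

$$
(\hat t^{\,m})_{ij}\,\mathbf 1^{\sf T}(RB)^m\mathbf 1,\qquad 
R=\begin{pmatrix}\frac1{E-\omega}&0\\0&\frac1{E+\omega}\end{pmatrix},\quad 
B=\begin{pmatrix}1&\sqrt2\\ \sqrt2&1\end{pmatrix},\quad \mathbf 1=\begin{pmatrix}1\\1\end{pmatrix}.
$$

The norm of $R^{1/2}BR^{1/2}$ is the positive root $r_\omega$ of $(E^2-\omega^2)r^2-2Er-1=0$. Thus

$$
\mathbf 1^{\sf T}(RB)^m\mathbf 1\le\|R^{1/2}\mathbf 1\|\,\|R^{-1/2}\mathbf 1\|\,r_\omega^m=C_\omega r_\omega^m .
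$$

The condition $r_\omega D<1$ is equivalent to $\omega^2<E^2-2ED-D^2=\Delta^2$. Summing over $m$ proves Eq. (8). ∎

## 3. Results and Discussions

For three colors, $E\ge U-s$. Condition (7) therefore holds at all temperatures when

$$
U>(1+\sqrt2)D+s . \tag{9}
$$

Table 1 lists this threshold for common lattices. For $N\ge4$, Eq. (2) gives $E\ge[\frac12(N-1)U-5s]/3$, because $\max\{x-2y,y\}\ge x/3$. Since $s\le D$, the condition $(N-1)U>24.5D$ is sufficient at all temperatures.

**Table 1.** Right-hand side of Eq. (9) for nearest-neighbor hopping $t$, rounded upward.

| Lattice | $D/t$ | $s/t$ | Threshold $U/t$ |
|---|---|---|---|
| Honeycomb | 3 | $\sqrt3$ | 8.98 |
| Square | 4 | 2 | 11.66 |
| Triangular or cubic | 6 | $\sqrt6$ | 16.94 |

We first consider the ground state and the color balance.

**Theorem 1.** *If Eq. (7) holds at $T=0$, then for arbitrary $\mu_i$ every ground state is a singlet, and*

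$$
\Delta_c\ge\sqrt{(E-D)^2-2D^2},\qquad E=\begin{cases}U-s,&N=3,\\ \frac12(N-1)U-5s,&N\ge4.\end{cases} \tag{10}
$$

*If Eq. (7) holds at $T>0$ and $|h|\le\omega<\Delta$, then*

$$
\frac{\langle|Q|\rangle}L\le\frac{2C_\omega}{1-r_\omega D}\,e^{-(\omega-|h|)/T}. \tag{11}
$$

*Proof.* Write $|Q|=OQ$ with $O={\rm sgn}\,Q$. All lines are closed. The values $q_i(0)$ on a loop add up to its winding number $u/\beta$, so loops with $u=0$ do not contribute to $Q$. Consequently,

$$
Z\langle|Q|\rangle=\sum_i\ \sum_{\gamma\ni(i,0),\ |u(\gamma)|\ge\beta}q_i(0)\,W(\gamma). \tag{12}
$$

Cut each loop at $(i,0)$. For $\pm u\ge\beta$ we have $e^{hu}\le e^{-\beta(\omega-|h|)}e^{\pm\omega u}$. Equations (6) and (8) now give Eq. (11).

At $h=0$ we also have $\langle|Q|\rangle\ge2^{-NL}e^{-\beta\Delta_c}$. Letting $T\to0$ at fixed $L$, and then $\omega\to\Delta$, proves Eq. (10). ∎

The dependence on $N$ in Eq. (10) is the correct one. Take a uniform $\mu$ and a singlet ground state $\psi$. Let $c=\sum_i\varphi_i^*c_{i1}$ annihilate a normalized band orbital of energy $\varepsilon$. Then

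$$
X=[c,H]=\sum_i\varphi_i^*\Big[\varepsilon-\mu-U\sum_{\alpha\ne1}\big(n_{i\alpha}-\tfrac12\big)\Big]c_{i1}.
$$

The vectors $c\psi$ and $c^\dagger\psi$ have $Q=\mp1$, and their squared norms add up to one. Hence

$$
\Delta_c^2\le\langle\psi|\{X,X^\dagger\}|\psi\rangle\le\big[\tfrac12(N-1)U+|\varepsilon-\mu|\big]^2 .
$$

For $|\mu|\le D$ we conclude that $\Delta_c=\frac12(N-1)U+O(D)$, with a constant independent of $N$. For $\mu$ in the band, a gap of the order of the bandwidth thus requires an attraction of order $D/N$, and this order suffices.

We turn to superfluidity at zero and finite temperatures. Put $\kappa=r_0=(1+\sqrt2)/E$ and $G=2(1-\kappa\hat t\,)^{-1}$. With $|i-j|$ the graph distance,

$$
\|G\|=\frac2{1-\kappa D},\qquad G_{ij}\le\frac{2(\kappa D)^{|i-j|}}{1-\kappa D}.
$$

**Theorem 2.** *Assume Eq. (7). For arbitrary $\mu_i$ and $L$, the following statements hold.*

*(a) Suppose that $O$ raises $q$ at the sites $j_1,\dots,j_n$, lowers it at the sites $i_1,\dots,i_n$, both listed with multiplicity, and conserves it elsewhere. Then*

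$$
|\langle O\rangle|\le\|O\|\sum_{\pi\in S_n}\prod_{a=1}^nG_{i_{\pi(a)}j_a}. \tag{13}
$$

*In particular, $|\langle c^\dagger_{i1}c_{j1}\rangle|\le G_{ij}$ and $|\langle c^\dagger_{i1}c^\dagger_{i2}c_{j2}c_{j1}\rangle|\le G_{ij}$.*

*(b) Every eigenvalue of the two-particle density matrix $\langle c_x^\dagger c_y^\dagger c_{y'}c_{x'}\rangle$, where each index comprises a site and a color, is at most $4/(1-\kappa D)$.*

*(c) In a pair field, the CSF order parameter $\Phi_i=\langle c^\dagger_{i1}c^\dagger_{i2}\rangle$ satisfies*

$$
|\Phi_i|\le\frac1E\sum_jG_{ij}|\lambda_j|,\qquad \frac1L\sum_i|\Phi_i|\le\frac{2\max_j|\lambda_j|}{E-(1+\sqrt2)D}. \tag{14}
$$

*Proof.* (a) Every history has exactly $n$ open lines, which connect the $j_a$ to the $i_a$ in some order. Take these lines as $\Gamma$, and use Eqs. (6) and (8) with $\omega=0$.

(b) The matrix is block diagonal in the color content of the pair. For colors 1 and 2 we group a general pair operator by its first site, as is also done in Ref. 15:

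$$
A=\sum_iA_i,\qquad A_i=c_{i1}\sum_j\phi_{ij}c_{j2},\qquad\|A_i\|^2\le\sum_j|\phi_{ij}|^2 .
$$

The operator $A_i$ lowers $q_i$ and conserves every other $q_j$. Part (a), together with $G_{ii}\ge1$, gives

$$
\langle A^\dagger A\rangle\le\sum_{i,j}G_{ij}\|A_i\|\|A_j\|\le\|G\|\sum_{i,j}|\phi_{ij}|^2 .
$$

A normalized antisymmetric vector in this block corresponds to $\sum|\phi_{ij}|^2=2$. The eigenvalues of the block are therefore at most $2\|G\|$. By SU($N$) symmetry, the same holds for any two different colors. The same symmetry makes an equal-color block equivalent to the color-symmetric part of a two-color block.

(c) The operator $c^\dagger_{i1}c^\dagger_{i2}$ starts one line, which must end at a pair-field event on some site $j$. In the proof of Lemma 2 the last length is now integrated as well. This gives an extra factor $|\lambda_j|/E$ and proves the first inequality. The second follows from $\sum_{i,j}G_{ij}\le L\|G\|$. ∎

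Part (b) excludes off-diagonal long-range order in Yang's sense [16] for pairs of any size, symmetry, and momentum. Part (c) shows that $\Phi$ vanishes when the pair field is removed after the thermodynamic limit.

Part (a) applies to colored operators of any kind. Decompose two distant local operators with opposite nonzero $Q$ into components with definite $k_i$. Each term of Eq. (13) then contains a factor $G_{ij}$ joining the two supports, so their correlation decays exponentially. In particular, on a translation-invariant lattice with finite-range hopping, the momentum distribution of the atoms is analytic even at $T=0$. The state is neither a CSF nor a Fermi liquid of atoms.

Finally, we determine how the gap depends on filling.

**Theorem 3.** *Let $N=3$ and $\mu_i=\mu$ on a periodic hypercubic lattice with nearest-neighbor hopping $t>0$. Put $b=\lceil(U/t)^{1/(d+2)}\rceil$, and let the linear size be at least $b+2$. There is a constant $C$, depending only on $d$, such that for $U\ge Ct$*

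$$
-C\frac{t^2}U\le\Delta_c-(U+|\mu|-D)\le Ct\Big(\frac tU\Big)^{2/(d+2)}. \tag{15}
$$

*For $|\mu|>18d^2t^2/U$ the ground state is the empty or the full lattice. Hence, uniformly over all partial fillings,*

$$
\Delta_c=U-D+O\big(t\,(t/U)^{2/(d+2)}\big). \tag{16}
$$

*Proof.* Let $\Pi_j$ project onto single or double occupation of site $j$. These states lie at least $U$ above the lowest on-site energy, $e_0=-9U/8-3|\mu|/2$. Let $\psi$ be a ground state of $\mathcal H_\eta$ with energy $\mathcal E_\eta$, where $S$ may be empty, and let $j\notin S$.

The total hopping $K_j$ at site $j$ has norm at most $3s$. A trial state with $j$ decoupled and empty or full shows that $\Pi_j(\mathcal H_\eta-\mathcal E_\eta)\Pi_j\ge(U-3s)\Pi_j$. The eigenvalue equation gives $\Pi_j(\mathcal H_\eta-\mathcal E_\eta)\Pi_j\psi=-\Pi_jK_j(1-\Pi_j)\psi$. Thus $\|\Pi_j\psi\|\le3s/(U-3s)$. The hopping $K_{ij}$ on one bond has norm at most $3t$ and satisfies $(1-\Pi_j)K_{ij}(1-\Pi_j)=0$. Therefore

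$$
|\langle\psi|K_{ij}|\psi\rangle|\le6t\|\Pi_j\psi\|=O(t^2/U). \tag{17}
$$

For the lower bound, we repeat the three-color proof of Lemma 1 with ground-state energies. Releasing a site lowers the energy by at least $U+|\mu|-|\langle\psi|K|\psi\rangle|$. The last term is always at most $s$. When the final site is released, none of its neighbors is in $S$, and Eq. (17) bounds this term by some $\delta=O(t^2/U)$. With $E'=U+|\mu|-s$, every nonempty $S$ thus satisfies

$$
Z_\eta/Z\le8^L\exp\{-\beta(|S|E'+s-\delta)\}.
$$

A winding loop occupies at least one site at every time. For the loops in Eq. (12), the bound (6) therefore holds with $E'$ in place of $E$ and an extra factor $8^Le^{-\beta(s-\delta)}$. Taking $T\to0$ as before gives

$$
\Delta_c\ge\sqrt{(E'-D)^2-2D^2}+s-\delta\ge U+|\mu|-D-O(t^2/U).
$$

For the upper bound, we use a bubble of the kind familiar from the Nagaoka polaron [17]. Choose a cube of $b^d$ sites. By Eq. (17), the ground-state energy is at least

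$$
\mathcal E_{\rm out}+b^de_0-O(b^dt^2/U),
$$

where $\mathcal E_{\rm out}$ is the ground-state energy of the lattice with the cube removed. That lattice has a singlet ground state by Theorem 1. For $\mu\le0$, we combine this singlet with one atom of color 1 in the lowest orbital of the otherwise empty cube. For $\mu>0$, we use one hole in the full cube instead. The trial state has $Q=\pm1$ and energy

$$
\mathcal E_{\rm out}+b^de_0+U+|\mu|-D\cos\frac\pi{b+1}.
$$

Hence $\Delta_c\le U+|\mu|-D+O(t/b^2+b^dt^2/U)$, which proves Eq. (15).

It remains to bound the range of $\mu$. Let $\mu<0$ and $n_i=\sum_\alpha n_{i\alpha}$. The on-site energy above the vacuum is $U\Pi_i+|\mu|n_i$. Since $K_{ij}$ annihilates an empty bond, every state satisfies

$$
|\langle K_{ij}\rangle|\le6t\sqrt{\langle\Pi_j\rangle\langle n_i+n_j\rangle}\le\frac Ud\langle\Pi_j\rangle+\frac{9dt^2}U\langle n_i+n_j\rangle .
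$$

We sum over bonds, taking $j$ to be the endpoint in the positive direction. The result is $H-Le_0\ge(|\mu|-18d^2t^2/U)\sum_in_i$, so the vacuum is the only ground state when $|\mu|>18d^2t^2/U$. Exchanging particles and holes treats $\mu>0$. ∎

By Eq. (16), $2\Delta_c$ approaches $2U$ minus the bandwidth at every partial filling. These are the two energies that Inaba and Suga compared. The filling drops out because a colored particle can clear a region of trions at a cost of only $O(t^2/U)$ per site.

In experiments, the filling varies across the trap. Theorems 1 and 2 allow arbitrary $\mu_i$, so they hold for the whole cloud without a local-density approximation.

The three couplings $U_{\alpha\alpha'}$ may also differ. Write the interaction as $-\sum_{\alpha<\alpha'}U_{\alpha\alpha'}(n_{i\alpha}-\frac12)(n_{i\alpha'}-\frac12)$. A singly or doubly occupied site then has an interaction energy at least

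$$
U_{\min}=\min_\alpha\frac12\sum_{\alpha'\ne\alpha}U_{\alpha\alpha'}
$$

above that of an empty or full site. Keeping only the empty and full states in the lower bound on $Z_{\eta'}$ gives Eq. (3) with $E=U_{\min}-s$. Equations (11), (13), and (14) did not use SU(3) symmetry and remain valid. For $U_{12}\ge U_{13}=U_{23}$, the CSF is therefore absent once $U_{13}$ satisfies Eq. (9), however large $U_{12}$ is.

Our conditions are sufficient, and they do not locate the transition or the crossover. On the cubic lattice, Eq. (9) reads $U\gtrsim2.82D$, whereas Ref. 4 estimates $U=0.97D$ for the transition on the Bethe lattice. We have not proved that a CSF exists at weak attraction. The theorems also leave the singlet sector open, so the trions may form a liquid, a density wave, or a condensate of trion pairs.

## 4. Summary

We have proved that attractive three-color lattice fermions have a color gap, exponentially decaying colored correlations, and no pair condensate when $U>(1+\sqrt2)D+s$. This condition is independent of filling, temperature, and confinement, and the proof includes all spatial fluctuations. For $N$ colors the same conclusions hold above a threshold of order $D/N$. On hypercubic lattices, the three-color gap approaches $U-D$ at strong attraction, uniformly in the filling.
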